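\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\NN{\mathbb N}
\newcommand\ZZ{\mathbb Z}
\newcommand\RR{\mathbb R}
\newcommand\kk{\Bbbk}
\newcommand\ba{\mathbf a}
\newcommand\bb{\mathbf b}
\newcommand\bc{\mathbf c}
\newcommand\m{\mathsf m}
\newcommand\su{\mathsf u}
\newcommand\fm{\mathfrak m}
\newcommand\cB{\mathcal B}
\newcommand\cG{\mathcal G}
\newcommand\wS{\widetilde S}
\newcommand\wJ{\widetilde J}
\newcommand\wP{\widetilde P}
\newcommand\wm{\widetilde{\mathsf m}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\set}{set}
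\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\Tor}{Tor}
\newcommand\bpol{\operatorname{\mathsf{b-pol}}}

\title[Polytopal resolutions of truncations]
{Alternative polarizations and polytopal resolutions for truncations of arbitrary monomial ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every monomial ideal has a minimal polytopal resolution up to a module of finite length.
For $\ba\in\NN^n$ and $d\ge|\ba|$, we construct one subdivision of a simplex whose induced subcomplexes
minimally resolve the truncations $I_{\ge d}$ of all ideals $I$ generated by divisors of $x^\ba$.
The bound on $d$ is optimal. The same subdivision gives a closed formula for the minimal resolutions
of high truncations of all finitely generated multigraded modules.
The proof extends the alternative polarization and its Eliahou-Kervaire type resolution
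from Borel fixed ideals to a class containing all these ideals $I_{\ge d}$.
\end{abstract}
\maketitle

\section{Introduction}
Fix a field $\kk$, and let $\fm$ be the graded maximal ideal of $S:=\kk[x_1,\ldots,x_n]$.
We write $G(I)$ for the minimal monomial generating set of a monomial ideal $I$,
and $|\bb|$ for the degree of $x^\bb$.
A CW complex whose cells are labeled by monomials {\it supports} a free resolution if the resolution
arises from its cellular chain complex on multiplying each incidence number by the quotient of the two labels
(\cite{BS,BW}).

The model case for this notion is that of a {\it Borel fixed} (that is, strongly stable) ideal $I$.
Its minimal free resolution was found by Eliahou and Kervaire \cite{EK}, and is supported by a regular CW complex (\cite{Mer}).
When $I$ is generated in one degree, a polytopal complex can be used (\cite{Si,NR}).
The construction of Nagel and Reiner \cite{NR} goes through the substitution
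\[
\bpol(x_{\alpha_1}x_{\alpha_2}\cdots x_{\alpha_e})=x_{\alpha_1,1}\,x_{\alpha_2,2}\cdots x_{\alpha_e,e}
\qquad(\alpha_1\le\cdots\le\alpha_e),
\]
which polarizes every Borel fixed ideal (\cite{Y}).
Okazaki and Yanagawa \cite{OY1} gave an explicit minimal resolution of $\bpol(I)$, and later proved that the
CW complex supporting it is regular (\cite{OY2}).

For a general monomial ideal the picture is quite different. The Betti numbers may depend on $\kk$,
and Velasco \cite{V} showed that the minimal resolution need not be supported by any CW complex.
General constructions such as \cite{EMO} are therefore not cellular,
and the known explicit cellular ones concern special classes of ideals.

The purpose of this paper is to show that all these obstructions disappear when $I$ is replaced by a truncation
$I_{\ge d}:=I\cap\fm^d$. This replacement does not change the subscheme of $\mathbb P^{n-1}$ defined by $I$.
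Let $\Delta\subset\RR^n$ be the convex hull of the unit vectors, so that the lattice points of $d\Delta$
are the monomials of degree $d$. Our main result, Theorem~\ref{main}, contains the following statement.

\begin{quote}\itshape
Let $\ba\in\NN^n$ and $d\ge\max\{|\ba|,1\}$. There is an explicit subdivision $X_{\ba,d}$ of $d\Delta$ into
products of simplices with the following property. For every field $\kk$ and every nonzero ideal $I$ generated by divisors of $x^\ba$,
the cells all of whose vertices lie in $I$ support a minimal free resolution of $I_{\ge d}$.
\end{quote}

Any monomial ideal is covered, by taking $x^\ba$ to be the least common multiple of its generators.
If at least three entries of $\ba$ are positive, no complex has this property for $2\le d<|\ba|$ (Proposition~\ref{sharp}).
With coefficients in the graded pieces of a module, $X_{\ba,d}$ also gives the minimal resolution of
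the truncation of any finitely generated multigraded module (Theorem~\ref{module}).
The formula is functorial and involves no choice of splittings.
We do not obtain the minimal resolution of $I$ itself; by \cite{V}, no cellular construction can do so in general.

The theory of Borel fixed ideals does not apply here as it stands. For instance, no truncation of $(x_1x_2)$ is stable,
in any order of the variables. In \S2 we introduce {\it $\ba$-Borel ideals}, a class which contains both the Borel fixed ideals
(for $\ba=\mathbf 0$) and all the truncations above.
The idea is to write a monomial as a word in which $a_i$ positions are reserved for the letter $i$,
and to sort only the letters in excess into the positions that remain.
This gives a polarization and an Eliahou-Kervaire type resolution, whose exactness is proved in \S3.
In \S4 we show that the resolution is supported by a regular CW complex, and construct $X_{\ba,d}$.
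For $\ba=\mathbf 0$ these sections give short proofs of the results of \cite{NR,Y,OY1,OY2} quoted above.
The applications to arbitrary ideals and modules are in \S5, and the bound on $d$ is discussed in \S6.

Let us indicate what was known about truncations. They have linear resolutions from the regularity on (\cite{EG}),
and their Betti numbers are studied in \cite{AFN}.
Cranton Heller \cite{CH} gives cellular resolutions of truncations of the Cox ring of a smooth projective toric variety.
Orlich \cite{Or} attaches to a monomial ideal an ideal with linear quotients in more variables.
To our knowledge, minimal cellular resolutions of truncations of arbitrary monomial ideals have not been constructed before.
Our cells are boxes in the sense of \cite{NR} (see also \cite{DE}).
Dochtermann, Joswig and Sanyal \cite{DJS} showed that every regular fine mixed subdivision of $d\Delta$ resolves $\fm^d$ minimally.
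The complex $X_{\ba,d}$ is one of these subdivisions. What is new is that it restricts correctly to every $I$.

\section{The Eliahou-Kervaire type resolution of an \texorpdfstring{$\ba$}{a}-Borel ideal}
From now on we fix $\ba=(a_1,\ldots,a_n)\in\NN^n$, and set $[n]:=\{1,\ldots,n\}$.

\begin{dfn}\label{aBorel}
A nonzero proper monomial ideal $J\subset S$ is {\it $\ba$-Borel} if its generators have degree at least $|\ba|$,
and the following holds for every monomial $x^\bb\in J$ and every $k$ with $b_k>a_k$:
\[
(x_j/x_k)\cdot x^\bb\in J\qquad\text{whenever $j<k$ or $b_j<a_j$.}
\]
\end{dfn}

The $\mathbf 0$-Borel ideals are the nonzero proper Borel fixed ideals.
Note that $\ba$ is not an upper bound for the exponents, as it is for the $\ba$-stable ideals of \cite{GHP}.

A {\it word} is a sequence $w=(w_1,\ldots,w_e)\in[n]^e$ of length $e\ge|\ba|$.
A {\it prefix} of $w$ is an initial segment which again has length at least $|\ba|$.
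Set $\m(w):=\prod_s x_{w_s}$. We divide the first $|\ba|$ positions into the blocks
\[
T_i:=\{\,s\in\ZZ\mid a_1+\cdots+a_{i-1}<s\le a_1+\cdots+a_i\,\}\qquad(i\in[n]).
\]
A position $s$ of $w$ is {\it settled} if $s\in T_{w_s}$, and {\it free} otherwise.
A letter $i$ is {\it full} in $w$ if all positions in $T_i$ are settled.

\begin{dfn}\label{admissible}
A word is {\it admissible} if
\begin{itemize}
\item[(a)] for each $i$, the settled positions in $T_i$ form an initial segment of $T_i$;
\item[(b)] every letter at a free position is full;
\item[(c)] the letters at the free positions increase weakly from left to right.
\end{itemize}
\end{dfn}

Let $w$ be admissible with $\m(w)=x^\bb$. By (b), exactly $\min\{a_i,b_i\}$ positions of $T_i$ are settled,
and the letter $i$ occurs $\max\{b_i-a_i,0\}$ times at free positions. By (a) and (c), these numbers determine $w$.
Conversely, they define an admissible word for any $\bb$ with $|\bb|\ge|\ba|$.
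Thus $w\mapsto\m(w)$ is a bijection from the admissible words to the monomials of degree at least $|\ba|$,
and $i$ is full if and only if $b_i\ge a_i$.

Let $\nu(w)$ be the largest letter at a free position of $w$, or $0$ if there is none. Put
\[
\set(w):=\{\,j\in[n]\mid\text{$j$ is not full in $w$, or $j<\nu(w)$}\,\},
\]
and for $j\in\set(w)$ put
\[
s_w(j):=\begin{cases}
\text{the first free position in $T_j$}&\text{if $j$ is not full,}\\
\text{the first free position $s$ with $w_s>j$}&\text{if $j$ is full.}
\end{cases}
\]
A prefix $u$ of $w$ is admissible and has the same settled positions. Hence
\begin{equation}\label{prefix}
\set(u)\subset\set(w),\qquad s_u(j)=s_w(j)\ \text{ for all $j\in\set(u)$.}
\end{equation}

Each position $s$ carries its own total order $<_s$ on $[n]$.
If $s\in T_i$, then $i$ is the least element, and the other letters are in the usual order.
If $s>|\ba|$, then $<_s$ is the usual order.
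For words of the same length, $v\preceq w$ means that $v_s\le_s w_s$ for all $s$,
and $v\wedge w$ denotes the positionwise minimum.
We write $w[s,j]$ for the word obtained from $w$ by putting $j$ at the position $s$.

\begin{lem}\label{words}
Let $v$ and $w$ be admissible words of the same length.
\begin{itemize}
\item[(i)] The word $v\wedge w$ is admissible.
\item[(ii)] We have $j\in\set(w)$ and $s=s_w(j)$ if and only if $j<_s w_s$ and $w[s,j]$ is admissible.
\item[(iii)] If $v\preceq w$ and $v\ne w$, then $v_{s_w(j)}=j$ for some $j\in\set(w)$.
\end{itemize}
\end{lem}

\begin{proof}
(i) A position is settled in $v\wedge w$ exactly when it is settled in $v$ or in $w$.
This gives (a), and shows that a letter which is full in $v$ or in $w$ is full in $v\wedge w$.
A free position of $v\wedge w$ is free in both words, and carries the usual minimum of their letters.
This gives (b) and (c).

(ii) Each of the two conditions implies that $s$ is free in $w$, so we assume this.
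Suppose first that $s\in T_j$. Then $j$ is not full and $j<_s w_s$.
The change settles the position $s$, and preserves (b) and (c).
It preserves (a) if and only if $s$ is the first free position in $T_j$.

Suppose next that $s\notin T_j$. Then $j<_s w_s$ means $j<w_s$, and the change does not affect the set of settled positions.
If $j<w_s$, then (b) is preserved if and only if $j$ is full,
and (c) is preserved if and only if no earlier free position has a letter larger than $j$.
This proves the assertion in both cases.

(iii) Every settled position of $w$ is settled in $v$.
If some $T_j$ contains more settled positions for $v$ than for $w$, then $j$ is not full in $w$,
and $s_w(j)$ is settled in $v$ by (a). Otherwise the two words have the same settled positions.
Let $s$ be the first position where they differ, and set $j:=v_s$.
Then $s$ is free, $j$ is full, and $j<w_s$. By (c) for $v$, all letters at earlier free positions are at most $j$.
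Hence $s=s_w(j)$.
\end{proof}

In the rest of this section and in \S3, $J$ is an $\ba$-Borel ideal.
Let $W(J)$ be the set of admissible words $w$ with $\m(w)\in J$.
We call $w\in W(J)$ a {\it generator} if $\m(w)\in G(J)$.

\begin{lem}\label{ideal}
Let $w\in W(J)$.
\begin{itemize}
\item[(i)] Every admissible word $v\preceq w$ belongs to $W(J)$.
\item[(ii)] The shortest prefix $g(w)$ of $w$ belonging to $W(J)$ is a generator, and no other prefix of $w$ is a generator.
\end{itemize}
\end{lem}

\begin{proof}
(i) If $v\ne w$, Lemma~\ref{words} gives $j\in\set(w)$ with $v\preceq w[s,j]\prec w$, where $s=s_w(j)$.
Write $\m(w)=x^\bb$ and $k:=w_s$. Since $s$ is free, $b_k>a_k$. Moreover $b_j<a_j$ or $j<k$.
So $w[s,j]\in W(J)$ by Definition~\ref{aBorel}, and we finish by induction.

(ii) The monomials of the prefixes form a chain under divisibility, so at most one is in $G(J)$.
Write $\m(g(w))=x^\bb$, and suppose that $x^\bb/x_i\in J$.
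Then $|\bb|>|\ba|$, so the last position of $g(w)$ is free. Its letter $k$ is the largest index with $b_k>a_k$.
If $i\ne k$, we have $i<k$ or $b_i-1<a_i$, and Definition~\ref{aBorel} applied to $x^\bb/x_i$ gives $x^\bb/x_k\in J$.
The same conclusion is trivial if $i=k$. Thus the last letter of $g(w)$ can be deleted, contrary to the choice of $g(w)$.
\end{proof}

Take $d$ with $\deg\m\le d$ for all $\m\in G(J)$, and set
\begin{gather*}
\wS:=\kk[\,x_{j,s}\mid j\in[n],\ 1\le s\le d\,],\\
\Theta:=\{\,x_{j,1}-x_{j,s}\mid j\in[n],\ 2\le s\le d\,\}.
\end{gather*}
We identify $\wS/(\Theta)$ with $S$ by $x_{j,s}\mapsto x_j$.
With $\wm(w):=\prod_s x_{w_s,s}$, the {\it alternative polarization} of $J$ is
\[
\wJ:=(\,\wm(w)\mid\text{$w$ is a generator}\,)\subset\wS.
\]

A {\it box} is a sequence $B=(B_1,\ldots,B_e)$ of nonempty subsets of $[n]$, with $e\le d$. Put
\[
\dim B:=\sum_s(\#B_s-1),\quad \wm(B):=\prod_s\prod_{j\in B_s}x_{j,s},\quad \m(B):=\prod_s\prod_{j\in B_s}x_j.
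\]
The {\it vertices} of $B$ are the elements of $B_1\times\cdots\times B_e$.
The largest of them under $\preceq$ is denoted by $\tp(B)$.
A box is {\it admissible} if all its vertices are admissible words.

\begin{lem}\label{boxes}
Let $w$ be an admissible word of length at most $d$. For $F\subset\set(w)$, define a box $B(F,w)$ by
\[
B(F,w)_s:=\{w_s\}\cup\{\,j\in F\mid s_w(j)=s\,\}.
\]
Then $F\mapsto B(F,w)$ is a bijection onto the set of admissible boxes with top $w$.
\end{lem}

\begin{proof}
By Lemma~\ref{words} (ii), $B(F,w)$ has top $w$, and every admissible box with top $w$ has this form for a unique $F$.
A vertex $v$ of $B(F,w)$ is the minimum of the admissible words $w[s,v_s]$.
So $v$ is admissible by Lemma~\ref{words} (i).
\end{proof}

Let $\cB(J)$ be the set of admissible boxes with top in $W(J)$, and $\cG(J)$ the subset of those whose top is a generator.
If $j\in B_s$ and $\#B_s\ge2$, removing $j$ from $B_s$ gives a {\it facet} $B-(s,j)$ of $B$. Its sign is
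\[
\eps(B;s,j):=(-1)^{\dim(B_1,\ldots,B_{s-1})+\#\{i\in B_s\,\mid\, i<j\}},
\]
the usual incidence number in a product of simplices.
By Lemma~\ref{ideal} (i), $\cB(J)$ is closed under taking facets.

For $q\ge0$, set
\[
\wP_q:=\bigoplus_{B\in\cG(J),\ \dim B=q}\wS\,e(B),
\]
where $e(B)$ has the multidegree of $\wm(B)$.
By Lemma~\ref{ideal} (ii), each $B\in\cB(J)$ is uniquely a concatenation $B=(B',B'')$ with $B'\in\cG(J)$.
Here $B''$ may be empty. Define
\begin{equation}\label{bracket}
[B]:=\begin{cases}\wm(B'')\cdot e(B')&\text{if $\dim B''=0$,}\\ 0&\text{if $\dim B''>0$.}\end{cases}
\end{equation}
The differential is given by the following sum over the facets of $B$:
\begin{equation}\label{diff}
\partial\,e(B):=\sum_{(s,j)}\eps(B;s,j)\cdot x_{j,s}\cdot[B-(s,j)].
\end{equation}
We identify words with boxes of dimension $0$, and map $\wP_0$ onto $\wJ$ by $e(w)\mapsto\wm(w)$.

\begin{exmp}
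Let $\ba=(1,1,1)$ and $J=\fm^2\cdot(x_1,x_2x_3)\subset\kk[x_1,x_2,x_3]$. The generators are
\[
111,\ 121,\ 113,\ 122,\ 123,\ 133,\ 2232,\ 2233,\ 3233.
\]
For $w=2233$ the free positions are $1$ and $4$. We have $\set(w)=\{1,2\}$, $s_w(1)=1$ and $s_w(2)=4$.
Omitting braces, $B(\{1,2\},w)=(12,2,3,23)$. Its facet $(1,2,3,23)$ begins with the generator $123$, so $[(1,2,3,23)]=0$. Hence
\[
\partial\,e(12,2,3,23)=x_{1,1}\,e(2,2,3,23)-x_{2,4}\,e(12,2,3,3)+x_{3,4}\,e(12,2,3,2).
\]
Geometrically, one side of a square is collapsed.
\end{exmp}

\begin{thm}\label{resolution}
Let $J$ be an $\ba$-Borel ideal. Then $\wP_\bullet$ is a minimal free resolution of $\wJ$,
and $P_\bullet:=\wP_\bullet\otimes_{\wS}\wS/(\Theta)$ is a minimal free resolution of $J$.
Moreover $\Theta$ is an $\wS/\wJ$-regular sequence, so that $\wJ$ is a polarization of $J$.
\end{thm}

For $\ba=\mathbf 0$ we have $\wJ=\bpol(J)$. The elements of $\cG(J)$ then correspond to the admissible pairs of \cite{OY1},
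and \eqref{diff} is the differential given there, up to signs.

\section{The proof of Theorem~\ref{resolution}}
We first show that \eqref{diff} remains true for boxes outside $\cG(J)$.

\begin{lem}\label{complex}
For every $B\in\cB(J)$,
\[
\partial[B]=\sum_{(s,j)}\eps(B;s,j)\cdot x_{j,s}\cdot[B-(s,j)].
\]
Consequently, $\wP_\bullet\to\wJ$ is a complex.
\end{lem}

\begin{proof}
Write $B=(B',B'')$ as in \eqref{bracket}. There are two kinds of facets.
If $C'$ is a facet of $B'$, then $C'\in\cB(J)$. So $[(C',B'')]$ equals $\wm(B'')[C']$ if $\dim B''=0$, and is zero otherwise.
If $C''$ is a facet of $B''$, then $[(B',C'')]$ equals $\wm(C'')e(B')$ if $\dim B''=1$, and is zero otherwise.

If $\dim B''=0$, only the first kind occurs, and the formula is \eqref{diff} for $B'$ multiplied by $\wm(B'')$.
If $\dim B''=1$, the right side has two nonzero terms $\pm\wm(B'')e(B')$ of opposite signs, so both sides vanish.
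If $\dim B''\ge2$, every term is zero.

In the boundary of the boundary of a product of simplices, each face occurs twice with opposite signs.
Hence the formula gives $\partial\circ\partial=0$.
The map $\wP_0\to\wJ$ sends $[v]$ to $\wm(v)$ for every $v$, so it kills $\partial(\wP_1)$.
\end{proof}

No generator is a proper prefix of another. So we can order the generators totally, by letting $v\sqsubset w$
if $v_s<_s w_s$ at the first position $s$ where they differ.

\begin{lem}\label{distinct}
Let $w$ run over the generators.
\begin{itemize}
\item[(i)] The products $\su\cdot\wm(w)$, where $\su\in\wS$ is a monomial divisible by no $x_{j,s_w(j)}$ with $j\in\set(w)$, are pairwise distinct.
\item[(ii)] The products $\su\cdot\m(w)$, where $\su\in S$ is a monomial divisible by no $x_j$ with $j\in\set(w)$, are pairwise distinct.
\end{itemize}
\end{lem}

\begin{proof}
(i) It suffices to show that $\wm(v)$ does not divide $\su\cdot\wm(w)$ when $v\sqsubset w$.
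Cut $v$ and $w$ down to the smaller of their lengths, and call the results $v'$ and $w'$.
Then $v'\wedge w'\ne w'$. By Lemma~\ref{words} (i), (iii) and \eqref{prefix}, there is $j\in\set(w)$ such that
$v'\wedge w'$ has the letter $j$ at $s=s_w(j)$. As $w_s\ne j$, we get $v_s=j$.
Thus $x_{j,s}$ divides $\wm(v)$, but divides neither $\su$ nor $\wm(w)$.

(ii) The letters of $\su$ are full in $w$ and at least $\nu(w)$.
Appending them to $w$ in increasing order gives an admissible word, whose monomial is $\su\cdot\m(w)$.
By Lemma~\ref{ideal} (ii), this word determines $w$.
\end{proof}

\begin{proof}[The proof of Theorem~\ref{resolution}]
Let $B\in\cG(J)$ have top $w$. A facet $B-(s,j)$ with $j\ne w_s$ again has top $w$.
The top $v$ of a facet $B-(s,w_s)$ differs from $w$ only at $s$, and $v_s<_s w_s$.
The length of $g(v)$ is at least $s$, since otherwise $g(v)$ would be a proper prefix of $w$. Hence $g(v)\sqsubset w$.

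It follows that the elements $e(B)$ with $\tp(B)\sqsubseteq w$ span a subcomplex, and these subcomplexes filter $\wP_\bullet$.
By Lemma~\ref{boxes}, the subquotient belonging to $w$ has the basis $e(B(F,w))$, $F\subset\set(w)$, and the differential
\[
e(B(F,w))\longmapsto\sum_{j\in F}\pm\,x_{j,s_w(j)}\cdot e(B(F\setminus\{j\},w)).
\]
Up to the signs of the basis elements, this is the Koszul complex on the variables $x_{j,s_w(j)}$, $j\in\set(w)$.
Therefore $H_q(\wP_\bullet)=0$ for $q>0$, and the elements $\su\cdot e(w)$, with $\su$ as in Lemma~\ref{distinct} (i),
form a $\kk$-basis of $H_0(\wP_\bullet)$. By that lemma, the surjection $H_0(\wP_\bullet)\to\wJ$ is injective.

The complex $P_\bullet$ has the induced filtration. Its subquotients are the Koszul complexes on the distinct variables $x_j$, $j\in\set(w)$.
So the same argument, with Lemma~\ref{distinct} (ii), shows that $P_\bullet$ resolves $J$.
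Both resolutions are minimal, because every term of \eqref{diff} contains a variable.
Finally, comparing them gives $\Tor_q^{\wS}(\wS/\wJ,\wS/(\Theta))=0$ for $q>0$.
These modules are the Koszul homology of the linear forms $\Theta$ on $\wS/\wJ$, so $\Theta$ is a regular sequence.
\end{proof}

\begin{rem}\label{lq}
The filtration is an iterated mapping cone, as in \cite{HT,OY1}.
The proof shows that the order $\sqsubset$ gives linear quotients for both $J$ and $\wJ$.
Once this is known, one can also resolve $J$ by the method of Herzog and Takayama \cite{HT},
whose resolution is cellular by \cite{DM,Go}. That method does not provide the polytopal structure which we need,
and it does not apply to $\wJ$ in general, already for $\ba=\mathbf 0$ (see \cite[\S3]{OY1}).
\end{rem}

\section{The supporting cell complex}
For $\emptyset\ne A\subset[n]$, let $\Delta_A$ be the corresponding face of $\Delta$.
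A box $B$ of length $e$ gives the face $|B|:=\Delta_{B_1}\times\cdots\times\Delta_{B_e}$ of the $e$-fold product $\Delta^e$.
We write $|B|^\circ$ for its relative interior.
Recall that a finite {\it regular} CW complex is a Hausdorff space covered by finitely many closed balls,
such that their interiors are disjoint and the boundary of each is a union of balls of the family.

\begin{thm}\label{regular}
For every $\ba$-Borel ideal $J$, the resolutions $\wP_\bullet$ and $P_\bullet$ are supported by a regular CW complex $X(J)$.
If $J$ is generated in one degree, $X(J)$ is the polytopal complex with the cells $|B|$, $B\in\cG(J)$.
\end{thm}

\begin{proof}
For $1\le e\le d$, let $Y_e\subset\Delta^e$ be the union of the faces $|B|$ with $B\in\cB(J)$ of length $e$.
Choose a continuous function $\lambda_e\ge0$ on $\Delta^e$ whose zero set is $Y_e$.
For $p=(p_1,\ldots,p_e)\in\Delta^e$, put
\[
\chi(p):=(p_1,\ \lambda_1p_2,\ \lambda_1\lambda_2p_3,\ \ldots,\ \lambda_1\cdots\lambda_{e-1}p_e,\ 0,\ldots,0)\in(\RR^n)^d,
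\]
where $\lambda_l$ is evaluated at $(p_1,\ldots,p_l)$.
The coordinates of each $p_s$ sum to $1$. So knowing $\chi(p)$ is the same as knowing the shortest initial segment of $p$ that lies in some $Y_l$,
or $p$ itself if there is no such segment.

In particular, the sets $\chi(|B|^\circ)$ with $B\in\cG(J)$ are disjoint, and $\chi$ is injective on each such $|B|^\circ$.
If $C=(C',C'')\in\cB(J)$ is split as in \eqref{bracket}, then $\chi$ on $|C|$ factors through the projection $|C|\to|C'|$.
Hence
\[
X(J):=\bigcup_{B\in\cG(J)}\chi(|B|)
\]
is a CW complex whose characteristic maps are the restrictions of $\chi$.
The projection $|C|\to|C'|$ is an isomorphism of oriented polytopes if $\dim C''=0$, and lowers the dimension otherwise.
So the cellular differential is \eqref{diff} with all variables set to $1$.
Thus $X(J)$ supports $\wP_\bullet$ and $P_\bullet$, with the labels $\wm(B)$ and $\m(B)$ respectively.
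If $J$ is generated in degree $e$, then $\chi$ is injective on $Y_e$, which gives the last assertion.

To prove regularity, fix $B\in\cG(J)$ of length $e$. We show by induction on $l\le e$ that
$Q_l:=\chi(|(B_1,\ldots,B_l)|)$ is a closed ball with interior $\chi(|(B_1,\ldots,B_l)|^\circ)$.
This is clear for $l=1$. Let $l<e$.
The product $\lambda_1\cdots\lambda_l$ is constant on the fibers of $\chi$, so it induces a continuous function on $Q_l$.
Its zero set $Z$ lies in the boundary of $Q_l$, because no proper prefix of $\tp(B)$ belongs to $W(J)$.
The space $Q_{l+1}$ is obtained from $Q_l\times\Delta_{B_{l+1}}$ by collapsing $\{z\}\times\Delta_{B_{l+1}}$ to a point for each $z\in Z$.

Identify $Q_l$ and $\Delta_{B_{l+1}}$ with the unit balls of $\RR^r$ and $\RR^{r'}$. Set
\[
\rho(y):=\min_{z\in Z}\,(1-\langle y,z\rangle)\qquad(\|y\|\le1),
\]
with $\rho:=1$ if $Z=\emptyset$. This function is continuous, concave and nonnegative, and it vanishes exactly on $Z$.
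So $(y,t)\mapsto(y,\rho(y)t)$ identifies $Q_{l+1}$ with
\[
\{\,(y,u)\in\RR^r\times\RR^{r'}\mid\|y\|\le1,\ \|u\|\le\rho(y)\,\}.
\]
This is a compact convex set, and its interior is the image of the product of the two open balls. This completes the induction.
\end{proof}

Now let $d\ge\max\{|\ba|,1\}$. The ideal $\fm^d$ is $\ba$-Borel,
and the cells of $X(\fm^d)\subset\Delta^d$ are given by all admissible boxes of length $d$.

\begin{prop}\label{subdivision}
The map $\pi:\Delta^d\to d\Delta$, $p\mapsto p_1+\cdots+p_d$, restricts to a bijection from $X(\fm^d)$ to $d\Delta$.
\end{prop}

\begin{proof}
Regard points of $\Delta^d$, and in particular words, as $d\times n$ matrices. Fix $R>nd^2$, and consider the linear function
\[
\omega(p):=R\sum_{j}\sum_{s\in T_j}(d+1-s)\,p_{s,j}+\sum_{s,j}s\,j\,p_{s,j}.
\]
Among the words with a given monomial $x^\bb$, the admissible one is the unique maximizer of $\omega$.
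Indeed, the first term forces the first $\min\{a_j,b_j\}$ positions of each $T_j$ to be settled.
The second term then forces the other letters into increasing order.

Let $p\in|B|^\circ$. Then $p$ is a convex combination of all vertices of $B$ with positive coefficients.
If one of them is not admissible, we can replace it by the admissible word with the same monomial.
So $p$ does not maximize $\omega$ on its fiber of $\pi$.

Suppose that $B$ is admissible, and let $p'\ne p$ be in the same fiber.
The rows and columns of $p'-p$ sum to zero. By the cycle decomposition of a circulation,
$p'-p$ is a positive combination of matrices
\[
D=\sum_{r\in\ZZ/h\ZZ}(E_{s_r,j_{r+1}}-E_{s_r,j_r})\qquad(h\ge2)
\]
whose nonzero entries have the same signs as the corresponding entries of $p'-p$.
Here the $E_{s,j}$ are the matrix units, the $s_r$ are distinct, and the $j_r$ are distinct.
Since $p_{s_r,j_r}>0$, there is a vertex $w$ of $B$ with $w_{s_r}=j_r$ for all $r$.
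Then $w+D$ is another word with the same monomial, so $\omega(D)<0$. Hence $\omega(p')<\omega(p)$.

Thus each fiber meets $X(\fm^d)$ in exactly one point, the maximizer of $\omega$.
\end{proof}

Consequently the Minkowski sums $\Delta_{B_1}+\cdots+\Delta_{B_d}$, for the admissible boxes $B$ of length $d$,
form a polyhedral subdivision of $d\Delta$. We denote it by $X_{\ba,d}$.
Its cells are affinely isomorphic to products of simplices, and its vertices are the monomials of degree $d$.
The label $\m(B(F,w))=\m(w)\prod_{j\in F}x_j$ is the least common multiple of the vertices of the cell.

\section{Applications to arbitrary ideals and modules}
For an admissible box $B$ with $\m(\tp(B))=x^\bb$, put
\[
\bc(B):=(\min\{a_1,b_1\},\ldots,\min\{a_n,b_n\}).
\]
This vector counts the settled positions of $\tp(B)$ in each block.
Hence $\bc(C)\ge\bc(B)$ for every facet $C$ of $B$.

\begin{thm}\label{main}
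Let $I\ne0$ be an ideal generated by divisors of $x^\ba$, and let $d\ge\max\{|\ba|,1\}$.
Let $X_I$ be the subcomplex of $X_{\ba,d}$ consisting of the cells all of whose vertices lie in $I$.
\begin{itemize}
\item[(1)] Over every field, $X_I$ supports minimal free resolutions of $I_{\ge d}$ and of its alternative polarization.
\item[(2)] The cell of $B$ belongs to $X_I$ if and only if $x^{\bc(B)}\in I$. In particular, for two such ideals,
$X_{I+I'}=X_I\cup X_{I'}$ and $X_{I\cap I'}=X_I\cap X_{I'}$.
\item[(3)] If $e\ge1$ and $e+\deg\m\ge|\ba|$ for all $\m\in G(I)$, then $\fm^eI$ has a minimal free resolution
supported by a regular CW complex which does not depend on $\kk$.
\end{itemize}
\end{thm}

\begin{proof}
Let $x^\bb=\m\cdot\su$ with $\m\in G(I)$, and suppose that $b_k>a_k$.
Since $\m$ divides $x^\ba$, the variable $x_k$ divides $\su$. So for every $j$ we have
\[
(x_j/x_k)\cdot x^\bb=\m\cdot\su'\qquad\text{with $\deg\su'=\deg\su$.}
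\]
This shows that $I_{\ge d}$ and $\fm^eI$ are $\ba$-Borel. Now (3) follows from Theorems~\ref{resolution} and \ref{regular}.

The generators of $I$ have degree at most $|\ba|\le d$, so $I_{\ge d}$ is generated in degree $d$.
Thus $\cG(I_{\ge d})$ consists of the admissible boxes of length $d$ whose top lies in $I$.
By Lemma~\ref{ideal} (i), these are the boxes all of whose vertices lie in $I$.
So (1) follows from the same two theorems and Proposition~\ref{subdivision}.
Finally, a divisor of $x^\ba$ divides $\m(\tp(B))$ if and only if it divides $x^{\bc(B)}$. This gives (2).
\end{proof}

\begin{exmp}\label{figure example}
Write $x,y,z$ for $x_1,x_2,x_3$, and let $\ba=(1,1,1)$, $d=3$. The maximal cells of $X_{\ba,d}$ are the three rhombi
$(1,12,13)$, $(12,2,23)$, $(13,23,3)$ and the three triangles $(123,2,3)$, $(1,123,3)$, $(1,2,123)$.
This one complex resolves $I_{\ge3}$ for every squarefree monomial ideal $I\ne0$.
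For $I=(x,yz)$ the subcomplex $X_I$ is shaded in Figure~\ref{fig}, and gives the Betti numbers $8,11,4$.

The complex $X_{\mathbf 0,d}$ of Nagel and Reiner cannot be used for this purpose.
For $I=(y)$ and $d=2$, its induced subcomplex is the path with the vertices $xy,y^2,yz$,
while $I_{\ge2}$ has the Betti numbers $3,3,1$.
\end{exmp}

\begin{figure}[htbp]
\begin{tikzpicture}[scale=1.5]
\coordinate (Y) at (0,0);      \coordinate (YYZ) at (1,0);
\coordinate (YZZ) at (2,0);    \coordinate (Z) at (3,0);
\coordinate (XYY) at (.5,.866);\coordinate (C) at (1.5,.866);
\coordinate (XZZ) at (2.5,.866);
\coordinate (XXY) at (1,1.732);\coordinate (XXZ) at (2,1.732);
\coordinate (X) at (1.5,2.598);
\fill[gray!30] (X)--(XYY)--(XZZ)--cycle;
\fill[gray!30] (C)--(YYZ)--(YZZ)--cycle;
\draw (X)--(Y)--(Z)--cycle;
\draw (XYY)--(XZZ) (XXY)--(YZZ) (XXZ)--(YYZ);
\foreach \p in {X,XXY,XXZ,XYY,C,XZZ,YYZ,YZZ} \fill (\p) circle (1.3pt);
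\foreach \p in {Y,Z} \filldraw[fill=white] (\p) circle (1.3pt);
\node[above] at (X) {$x^3$};     \node[left] at (XXY) {$x^2y$};
\node[right] at (XXZ) {$x^2z$};  \node[left] at (XYY) {$xy^2$};
\node[right] at (XZZ) {$xz^2$};  \node[below] at (Y) {$y^3$};
\node[below] at (YYZ) {$y^2z$};  \node[below] at (YZZ) {$yz^2$};
\node[below] at (Z) {$z^3$};     \node at (1.95,.68) {$xyz$};
\end{tikzpicture}
\caption{The complex $X_{\ba,d}$ of Example~\ref{figure example}.}\label{fig}
\end{figure}

Part (2) of Theorem~\ref{main} suggests placing the vector space $M_{\bc(B)}$ on the cell of $B$, for an arbitrary $\NN^n$-graded module $M$.
With $B$ running over the admissible boxes of length $d$, set
\[
P_q(M):=\bigoplus_{\dim B=q}S\,e(B)\otimes_\kk M_{\bc(B)},
\]
where $e(B)\otimes y$ has the multidegree of $\m(B)$. Define
\[
\partial(e(B)\otimes y):=\sum_{C=B-(s,j)}\eps(B;s,j)\cdot x_j\,e(C)\otimes x^{\bc(C)-\bc(B)}y,
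\]
and map $P_0(M)$ to $M_{\ge d}:=\bigoplus_{|\bb|\ge d}M_\bb$ by $e(w)\otimes y\mapsto(\m(w)/x^{\bc(w)})\,y$.
The sign rule for products of simplices shows that this is a complex.

\begin{thm}\label{module}
Let $M$ be a finitely generated $\NN^n$-graded $S$-module such that all basis elements of its minimal free resolution
have multidegrees at most $\ba$. If $d\ge\max\{|\ba|,1\}$, then $P_\bullet(M)$ is a minimal free resolution of $M_{\ge d}$.
\end{thm}

\begin{proof}
Each term of the augmented complex $P_\bullet(M)\to M_{\ge d}\to0$ is an exact functor of $M$, and the maps are natural.
Let $M=S(-\bc)$ with $\mathbf 0\le\bc\le\ba$, and identify it with the ideal $I=(x^\bc)$.
By Theorem~\ref{main} (2), $P_\bullet(M)$ is the complex supported by $X_I$.
So the augmented complex is exact by Theorem~\ref{main} (1).

In general, take a minimal free cover $0\to N\to F\to M\to0$. Both $F$ and $N$ satisfy the hypothesis.
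So exactness for $M$ follows from the long exact homology sequence, by induction on the projective dimension.
The entries of the differential are linear forms, so the resolution is minimal.
\end{proof}

\begin{rem}
(1) The hypothesis says that $M$ is positively $\ba$-determined in the sense of Miller \cite{Mi}.
After a shift, every finitely generated $\ZZ^n$-graded module satisfies it for some $\ba$.
For $M=S/I$, the theorem says that the relative chain complex of $(X_{\ba,d},X_I)$ gives the minimal resolution of $(S/I)_{\ge d}$.

(2) The same proof works for a product of projective spaces. Divide the variables into groups,
and truncate in the degree of each group, subject to the corresponding bound.
Then the product of the subdivisions of the groups takes the place of $X_{\ba,d}$,
because for $M=S(-\bc)$ both the truncation and the complex are tensor products over $\kk$.
A similar reduction to free modules is used in \cite{EES} to prove that such truncations have linear resolutions.
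\end{rem}

\section{Final Remarks}
The bound on $d$ in Theorem~\ref{main} (1) cannot be improved, even if arbitrary regular CW complexes are allowed.

\begin{prop}\label{sharp}
Assume that at least three entries of $\ba$ are positive, and that $2\le d<|\ba|$.
Let $X$ be a regular CW complex whose vertices are the monomials of degree $d$, labeled by least common multiples.
Then there is an ideal $I$, generated by divisors of $x^\ba$ of degree at most $d$,
such that the subcomplex induced on the vertices in $I$ does not support a minimal free resolution of $I_{\ge d}$.
\end{prop}

\begin{proof}
Suppose not. Choose a divisor $\m$ of $x^\ba$ of degree $d+1$ which involves three distinct variables $x_i,x_j,x_k$.
Taking $I=(\m/x_i,\m/x_j)$, we see that $\m/x_i$ and $\m/x_j$ are joined by an edge, whose label is $\m$.
The same holds for the other two pairs. Taking $I=S$, we see that $X$ supports a minimal resolution of $\fm^d$.
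But a signed sum of the three edges is a cycle of this resolution with unit coefficients, which contradicts minimality.
\end{proof}

For a single ideal a smaller $d$ may work. The following examples show that little can be gained in general.

\begin{exmp}
In each case, $x^\ba$ is the least common multiple of $G(I)$.

(1) For $I=(x_1x_2,x_3x_4)$ and $d=|\ba|-2$, the resolution of $I_{\ge d}=I$ is not linear.
For the Stanley-Reisner ideal of the real projective plane on six vertices and $d=|\ba|-3$,
the Betti numbers of $I_{\ge d}=I$ depend on $\kk$. So no CW complex supports its minimal resolution over all fields.

(2) By Remark~\ref{lq}, $I_{\ge d}$ has linear quotients for $d\ge|\ba|$. Here $|\ba|$ cannot be replaced by the regularity plus a constant.
For $r\ge5$, let $\Gamma$ be a triangulation, with vertex set $[n]$, of an integral homology $r$-sphere which is not simply connected (\cite{Ke}).
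Set $I:=(\,\prod_{i\notin F}x_i\mid F\in\Gamma\,)$. Then $|\ba|=n$.
Since $\Gamma$ is Cohen-Macaulay, $I$ has a linear resolution over every field by \cite{ER}, and its regularity is $n-r-1$.

Let $n-r-1\le d\le n-3$. An order of linear quotients for $I_{\ge d}$ would restrict to one on its squarefree generators
(\cite[Proposition~2.11]{Or}), that is, to a shelling of the $(n-d-1)$-skeleton of $\Gamma$.
This skeleton has dimension at least $2$ and is not simply connected, so it is not shellable.
\end{exmp}

For an individual ideal, we have not been able to decide the first degree below our bound.

\begin{ques}
Let $I$ be generated by divisors of $x^\ba$. Does $I_{\ge|\ba|-1}$ always have a minimal free resolution supported by a polytopal complex?
\end{ques}

\begin{thebibliography}{99}
\bibitem{AFN} C. Ahmed, R. Fr\"oberg and M. R. Namiq, The graded Betti numbers of truncation of ideals in polynomial rings, arXiv:2209.08650.
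\bibitem{BW} E. Batzies and V. Welker, Discrete Morse theory for cellular resolutions, J. Reine Angew. Math. {\bf 543} (2002), 147--168.
\bibitem{BS} D. Bayer and B. Sturmfels, Cellular resolutions of monomial modules, J. Reine Angew. Math. {\bf 502} (1998), 123--140.
\bibitem{CH} L. Cranton Heller, Explicit constructions of short virtual resolutions of truncations, arXiv:2501.06960.
\bibitem{DE} A. Dochtermann and A. Engstr\"om, Cellular resolutions of cointerval ideals, Math. Z. {\bf 270} (2012), 145--163.
\bibitem{DJS} A. Dochtermann, M. Joswig and R. Sanyal, Tropical types and associated cellular resolutions, J. Algebra {\bf 356} (2012), 304--324.
\bibitem{DM} A. Dochtermann and F. Mohammadi, Cellular resolutions from mapping cones, J. Combin. Theory Ser. A {\bf 128} (2014), 180--206.
\bibitem{EMO} J. Eagon, E. Miller and E. Ordog, Minimal resolutions of monomial ideals, arXiv:1906.08837.
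\bibitem{ER} J. Eagon and V. Reiner, Resolutions of Stanley-Reisner rings and Alexander duality, J. Pure Appl. Algebra {\bf 130} (1998), 265--275.
\bibitem{EES} D. Eisenbud, D. Erman and F.-O. Schreyer, Tate resolutions for products of projective spaces, arXiv:1411.5724.
\bibitem{EG} D. Eisenbud and S. Goto, Linear free resolutions and minimal multiplicity, J. Algebra {\bf 88} (1984), 89--133.
\bibitem{EK} S. Eliahou and M. Kervaire, Minimal resolutions of some monomial ideals, J. Algebra {\bf 129} (1990), 1--25.
\bibitem{GHP} V. Gasharov, T. Hibi and I. Peeva, Resolutions of $\mathbf a$-stable ideals, J. Algebra {\bf 254} (2002), 375--394.
\bibitem{Go} A. Goodarzi, Cellular structure for the Herzog-Takayama resolution, J. Algebraic Combin. {\bf 41} (2015), 21--28.
\bibitem{HT} J. Herzog and Y. Takayama, Resolutions by mapping cones, Homology Homotopy Appl. {\bf 4} (2002), 277--294.
\bibitem{Ke} M. Kervaire, Smooth homology spheres and their fundamental groups, Trans. Amer. Math. Soc. {\bf 144} (1969), 67--72.
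\bibitem{Mer} J. Mermin, The Eliahou-Kervaire resolution is cellular, J. Commut. Algebra {\bf 2} (2010), 55--78.
\bibitem{Mi} E. Miller, The Alexander duality functors and local duality with monomial support, J. Algebra {\bf 231} (2000), 180--234.
\bibitem{NR} U. Nagel and V. Reiner, Betti numbers of monomial ideals and shifted skew shapes, Electron. J. Combin. {\bf 16} (2009), no. 2, R3.
\bibitem{OY1} R. Okazaki and K. Yanagawa, Alternative polarizations of Borel fixed ideals, Eliahou-Kervaire type resolution and discrete Morse theory, arXiv:1111.6258.
\bibitem{OY2} R. Okazaki and K. Yanagawa, On CW complexes supporting Eliahou-Kervaire type resolutions of Borel fixed ideals, arXiv:1304.3906.
\bibitem{Or} M. Orlich, Linearization of monomial ideals, arXiv:2006.11591.
\bibitem{Si} A. Sinefakopoulos, On Borel fixed ideals generated in one degree, J. Algebra {\bf 319} (2008), 2739--2760.
\bibitem{V} M. Velasco, Minimal free resolutions that are not supported by a CW-complex, J. Algebra {\bf 319} (2008), 102--114.
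\bibitem{Y} K. Yanagawa, Alternative polarizations of Borel fixed ideals, Nagoya Math. J. {\bf 207} (2012), 79--93.
\end{thebibliography}

\end{document}
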